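\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QS}{\mathcal{QS}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem*{MR}{Main result}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}

\title{Cohomology of idempotent braidings,\\ via a homotopy on the critical complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

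\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lebed's theorem that the quantum symmetrizer identifies the critical (co)homology of an idempotent set-theoretic solution to the Yang--Baxter equation with the Hochschild (co)homology of its structure monoid. Discrete Morse theory is replaced by one explicit homotopy, checked in two lines, and an induction on word length. The argument allows arbitrary bimodule coefficients, covers cup products, and treats solutions with and without a pseudo-unit at once.
\end{abstract}

\section{Introduction}

A set-theoretic solution to the Yang--Baxter equation, or \emph{braiding}, comes with two (co)homology theories. One is the braided (co)homology of Carter--Elhamdadi--Saito~\cite{CES} and Lebed~\cite{Leb13}. The other is the Hochschild (co)homology of its structure monoid. Farinati and Garc\'{\i}a Galofre~\cite{FG} related the two by the quantum symmetrizer. For involutive braidings in characteristic zero, they also showed that a quotient of the braided complex is a resolution.

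Lebed settled the case of idempotent braidings, which accounts for free, free commutative, factorizable and plactic monoids \cite{Leb17,LebPl}. Her theorem \cite[Theorems~5 and~6]{Leb17} is the subject of this note.

\begin{MR}
For an idempotent braiding and any bimodule of coefficients, the quantum symmetrizer is a quasi-isomorphism between the critical (co)chain complex and the Hochschild (co)chain complex of the structure monoid. If there is a pseudo-unit, the same holds for the reduced versions of both. Cup products are preserved whenever they are defined.
\end{MR}

The precise formulation is Theorem~\ref{T:Main} in Section~\ref{S:Critical}. The proof in~\cite{Leb17}, which is the only one we know of the full statement, applies algebraic discrete Morse theory to the bar complex. It constructs a matching and proves that the resulting graph has finitely many paths from each vertex. It then classifies paths twice, to recognize first the braided differential and then the symmetrizer. Further case analyses are needed to show that the critical complexes are well defined. Before that, He\ss{} and Ozornova~\cite{HO} had used a matching of the same kind to obtain a small complex for factorable monoids.

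Our proof, given in Section~\ref{S:Proofs}, needs no matching, no paths, and no ordering of words other than by length. It rests on two observations.
\begin{enumerate}
\item On critical words the symmetrizer is the identity, up to non-critical terms. So the critical complex embeds in the bar resolution. In particular it is well defined.
\item Let $h$ move the last letter of the normal form of the left coefficient into the chain. Then $dh+hd$ is the identity, up to shorter words. So the critical complex is a resolution.
\end{enumerate}
The comparison theorem for projective resolutions does the rest.

Several ingredients come from earlier work, and are reproved here. The normal form in Section~\ref{S:Braidings} is Lebed's; see also Dehornoy--Guiraud~\cite{DG}. The compatibility of the symmetrizer with differentials and cup products is due to~\cite{FG,Leb17}. The plan of proving acyclicity first is the one followed in~\cite{FG} for involutive braidings. Our map $h$ is the familiar leading term of the homotopies of Anick~\cite{Anick} and Chouhy--Solotar~\cite{CS}, who control the remaining terms by a well-founded order on monomials. What we use instead is that, for idempotent braidings, all the remaining terms of the same length cancel. This is an analogue at $q=0$ of the homotopy formula for Koszul complexes of Hecke symmetries \cite{Gur,Wam}. Related exact complexes for $0$-Hecke modules appear in \cite[Section~2]{Skr}.

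From the literature we take only textbook facts on reduced words (Lemma~\ref{L:Cox}), the bar resolution, and the comparison theorem.

\section{Idempotent braidings and normal forms}\label{S:Braidings}

Let $X$ be a set and $\sigma\colon X^2\to X^2$ a map. We write elements of $X^n$ as words, denote by $|u|$ the length of a word $u$, and let $b_i$ apply $\sigma$ to the letters in positions $i$ and $i+1$. Operators are composed from right to left and extended linearly to $\ZZ X^n$. Throughout, $\sigma$ is an \emph{idempotent braiding}:
\[
b_ib_{i+1}b_i=b_{i+1}b_ib_{i+1},\qquad b_ib_i=b_i .
\]
Clearly $b_ib_j=b_jb_i$ for $|i-j|>1$. A word is \emph{normal} if every $b_i$ fixes it.

Let $s_i=(i,i+1)\in S_n$, and let $|s|$ be the Coxeter length of $s\in S_n$. The following facts can be found in \cite[Sections~2.3, 2.4 and~3.3]{BB}.

\begin{lemma}\label{L:Cox}
\begin{enumerate}
\item Any two reduced words for $s\in S_n$ are connected by braid and commutation relations. Hence $T_s=b_{i_1}\cdots b_{i_r}$ does not depend on the reduced word $s=s_{i_1}\cdots s_{i_r}$.
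\item Let $W\subseteq S_n$ be generated by some of the $s_i$. Each coset $Ws$ has a unique shortest element $s'$, and $|ts'|=|t|+|s'|$ for all $t\in W$. The symmetric statement holds for the cosets~$sW$.
\item The longest element of $S_n$ has the reduced word $(s_1\cdots s_{n-1})\cdots(s_1s_2)s_1$. For each $i<n$, it has a reduced word beginning with $s_i$ and one ending with $s_i$.
\end{enumerate}
\end{lemma}

Define operators acting on the first $m$ letters of a word by
\begin{equation}\label{E:Delta}
\Delta_0=\Delta_1=1,\qquad \Delta_{m+1}=b_1\cdots b_m\,\Delta_m .
\end{equation}
Points 1 and 3 of the lemma, together with $b_ib_i=b_i$, give
\begin{equation}\label{E:Absorb}
b_i\Delta_m=\Delta_m=\Delta_mb_i\qquad\text{for } i<m .
\end{equation}

\begin{definition}[\cite{Leb17}]
A letter $e\in X$ is a \emph{pseudo-unit} if
\begin{itemize}
\item[(E1)] $\sigma$ maps the set $\{ex,\,xe\}$ into itself, for every $x\in X$;
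\item[(E2)] deleting an occurrence of $e$ from a normal word leaves a normal word.
\end{itemize}
The \emph{structure monoid} is generated by $X$, with the relations $xy=\sigma(xy)$. Adding the relation $e=1$ gives the \emph{reduced structure monoid}.
\end{definition}

\begin{notation}
We treat two cases together. In the \emph{pseudo-unital case}, a pseudo-unit $e$ is fixed and $G$ is the reduced structure monoid. In the \emph{plain case}, $G$ is the structure monoid, and every mention of $e$ should be ignored. We put $A=\ZZ G$, and write $\bar u\in G$ for the class of a word~$u$.
\end{notation}

\begin{lemma}[{\cite[Propositions~2.3 and~2.10]{Leb17}}]\label{L:NF}
For $u\in X^n$, the word obtained from $\Delta_nu$ by erasing all letters $e$ depends only on $\bar u$. We denote it by $\nu(\bar u)$.
\end{lemma}

\begin{proof}
By \eqref{E:Absorb}, replacing $u$ with $b_iu$ does not change $\Delta_nu$. It remains to compare $u$ with a word $u^+$ obtained from it by inserting one $e$. Mark this letter, and apply the factors $b_i$ of $\Delta_{n+1}$ in turn. If $b_i$ involves the marked letter, then by (E1) it at most swaps it with a neighbour, and we let the mark follow. Otherwise $b_i$ acts on the unmarked word as some $b_j$. So deleting the marked $e$ from $\Delta_{n+1}u^+$ leaves a word $cu$, where $c$ is a product of operators $b_j$. This word is normal by \eqref{E:Absorb} and (E2). Hence $cu=\Delta_ncu=\Delta_nu$.
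\end{proof}

In particular, $\nu(1)$ is empty and $\nu(\bar x)=x$ for each letter $x\ne e$. Thus these letters represent distinct elements of $G\setminus\{1\}$.

\section{Braided and Hochschild complexes}\label{S:Complexes}

Let $Sh_{p,q}\subseteq S_{p+q}$ consist of the permutations that increase on the first $p$ and on the last $q$ arguments. Put
\[
U^{p,q}=\sum_{s\in Sh_{p,q}}(-1)^{|s|}\,T_{s^{-1}},\qquad Q_k=\sum_{s\in S_k}(-1)^{|s|}\,T_s .
\]
These are the signed \emph{quantum shuffle coproduct} and the \emph{quantum symmetrizer}. For instance,
\[
U^{1,k-1}=\sum_{i=1}^k(-1)^{i-1}b_1\cdots b_{i-1},\qquad
U^{k-1,1}=\sum_{i=1}^k(-1)^{k-i}b_{k-1}\cdots b_i .
\]
The inverses of the elements of $Sh_{p,q}$ are the shortest elements of the cosets $(S_p\times S_q)s$. So Lemma~\ref{L:Cox}, applied to $W=S_p\times S_q$ and to $W=\{1,s_i\}$, gives
\begin{align}
Q_{p+q}&=(Q_p\otimes Q_q)\,U^{p,q},\label{E:Q1}\\
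Q_k&=(1-b_i)\,t_i=t'_i\,(1-b_i)\qquad\text{for } i<k,\label{E:Q2}
\end{align}
where $t_i$ and $t_i'$ are signed sums of operators $T_s$.

The \emph{braided complex} consists of the free $A$-bimodules $\wP_k=A\otimes\ZZ X^k\otimes A$, $k\ge0$. Its differential is the bimodule map given, for $w\in X^k$ and $k\ge1$, by
\begin{equation}\label{E:d}
d(1\otimes w\otimes1)=\lambda(U^{1,k-1}w)+(-1)^k\rho(U^{k-1,1}w),
\end{equation}
where $\lambda(xu)=\bar x\otimes u\otimes1$ and $\rho(ux)=1\otimes u\otimes\bar x$ for a letter $x$ and a word $u$.

The \emph{bar resolution} $B\to A$ is free over the tuples $(g_1|\cdots|g_k)\in G^k$, with differential $\partial=\sum_{i=0}^k(-1)^i\partial_i$. The face $\partial_0$ moves $g_1$ into the left coefficient, $\partial_k$ moves $g_k$ into the right one, and each other $\partial_i$ multiplies $g_i$ by $g_{i+1}$. Setting to zero the tuples with an entry $1$ gives the \emph{normalized} bar resolution, which is also a free bimodule resolution of $A$ \cite[Section~1.1]{Loday}. In the pseudo-unital case $B$ denotes the normalized version. In the plain case either version may be used.

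For $w=x_1\ldots x_k$ write $(w)=(\bar x_1|\cdots|\bar x_k)$, extend this linearly, and define
\[
\QS\colon\wP_k\to B_k,\qquad a\otimes w\otimes c\mapsto a\,(Q_kw)\,c .
\]

Coefficients are $A$-bimodules $M$. These are the linear $(X,\sigma)$-bimodules of~\cite{Leb17} on which $e$ acts as the identity. Put $E=A\otimes A^{\mathrm{op}}$. The functors $M\otimes_E-$ and $\Hom_E(-,M)$ turn $B$ into the Hochschild complexes $HC_*(G;M)$ and $HC^*(G;M)$. They turn $\wP$ into the braided complexes $M\otimes\ZZ X^k$ and $\Map(X^k,M)$ of \cite[Theorem~2]{Leb17}.

Suppose that $M$ is a \emph{bimodule-algebra}, that is, it has an associative product $\mu\colon M\otimes M\to M$ which induces a bimodule map $M\otimes_AM\to M$. The \emph{cup products} of a $p$-cochain and a $q$-cochain are then
\[
f\cup g=\mu(f\otimes g)\quad\text{(Hochschild)},\qquad
f\smile g=\mu(f\otimes g)\,U^{p,q}\quad\text{(braided)}.
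\]

\section{Critical (co)homology}\label{S:Critical}

This section contains the statements; their proofs occupy the next one.

\begin{definition}[\cite{Leb17}]
A word is \emph{critical} if no $b_i$ fixes it and it does not contain $e$. Let $P_k$ be the quotient of $\wP_k$ by the sub-bimodule generated by the non-critical words. The class of $a\otimes w\otimes c$ in $P_k$ is written $a[w]c$.
\end{definition}

Thus $P_k$ is a free bimodule over the critical words of length $k$. Since $b_i$ fixes $b_iw$, we have
\begin{equation}\label{E:Zero}
[b_iw]=0\qquad\text{for every word $w$ and every } i<|w| .
\end{equation}

\begin{proposition}\label{PR:Embed}
One has $\partial\,\QS=\QS\,d$. Moreover, $\QS$ induces a split injection of bimodules $P_k\to B_k$ for every $k$. Consequently $d$ descends to $P$, where $d^2=0$.
\end{proposition}

The \emph{critical complexes} are $CrC_*(M)=M\otimes_EP$ and $CrC^*(M)=\Hom_E(P,M)$. The first is the braided chain complex modulo the non-critical words, and the second consists of the braided cochains vanishing on these words. In~\cite{Leb17} they are denoted by $CrC(X,\sigma;M)$ in the plain case and by $CrC(X,\sigma,1;M)$ in the pseudo-unital one.

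\begin{theorem}\label{T:Res}
The complex $P$, augmented by the product $P_0=A\otimes A\to A$, is a free bimodule resolution of $A$.
\end{theorem}

\begin{theorem}[Lebed]\label{T:Main}
Let $\sigma$ be an idempotent braiding on $X$, and let $M$ be an $A$-bimodule. In both the plain and the pseudo-unital case, the maps
\[
\QS_*\colon CrC_*(M)\to HC_*(G;M),\qquad \QS^*\colon HC^*(G;M)\to CrC^*(M)
\]
induced by the quantum symmetrizer are homotopy equivalences, and hence quasi-isomorphisms. If $M$ is a bimodule-algebra, then $CrC^*(M)$ is closed under $\smile$, and $\QS^*$ sends $\cup$ to $\smile$.
\end{theorem}

\begin{example}\label{EX:Two}
Let $X$ be a monoid with unit $e$, and let $\sigma(x,y)=(e,xy)$. Then $G=X$, a word is critical precisely when it avoids $e$, and $P$ is the normalized bar resolution. The map $h$ used below is its usual contraction.

Next, let $X$ be totally ordered, with $\sigma(x,y)=(\min\{x,y\},\max\{x,y\})$. In the plain case $A$ is a polynomial ring, the critical words are the strictly decreasing ones, and $P$ is the Koszul resolution. Here $h$ moves the largest variable of the left coefficient into the bracket.
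\end{example}

\section{Proofs}\label{S:Proofs}

\subsection*{Proof of Proposition~\ref{PR:Embed}}

To compare the differentials, we may compute in the unnormalized bar resolution. Take $w\in X^k$. For $0<i<k$, the relations of $G$ show that $\partial_i$ takes the same value on $(u)$ and $(b_iu)$ for all $u\in X^k$. So $\partial_i$ kills $(Q_kw)$, by the first factorization in~\eqref{E:Q2}. By~\eqref{E:Q1}, the faces $\partial_0$ and $\partial_k$ send $(Q_kw)$ to $\QS\,\lambda(U^{1,k-1}w)$ and $\QS\,\rho(U^{k-1,1}w)$ respectively. Hence $\partial\,\QS=\QS\,d$.

If $b_iw=w$, then $Q_kw=0$ by the second factorization in~\eqref{E:Q2}. If $w$ contains $e$, then so does every $T_sw$ by (E1), and $(Q_kw)=0$ in the normalized resolution. So $\QS$ factors through $P_k$.

The letters other than $e$ represent distinct elements of $G\setminus\{1\}$. Hence there is a bimodule map $\pi\colon B_k\to P_k$ that sends $(w)$ to $[w]$ for all $w\in X^k$, and all other basis tuples to $0$. By~\eqref{E:Zero}, $[T_sw]=0$ for $s\ne1$. Therefore
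\[
\pi\,\QS[w]=[Q_kw]=[w],
\]
which gives the splitting. In particular, the kernel of $\wP\to P$ is the kernel of $\QS\colon\wP\to B$, and so is stable under $d$. Finally, $d^2=0$ on $P$ because $P$ embeds in $B$. \qed

\subsection*{Proof of Theorem~\ref{T:Res}}

The image of $d\colon P_1\to P_0$ is spanned by the elements $a\bar x\otimes c-a\otimes\bar xc$, so $H_0(P)=A\otimes_AA=A$. We must show that every cycle of positive degree is a boundary.

Define a right $A$-linear map $h\colon P_k\to P_{k+1}$ by
\[
h(1[w])=0,\qquad h(g[w])=\bar u\,[xw]\quad\text{if $g\in G$ and $\nu(g)=ux$ with $x\in X$}.
\]
It is well defined, since $xw$ is non-critical whenever $w$ is.

For a word $v=uw$ with $|u|=m$, put $\br{v}_m=\bar u[w]$, and extend this linearly in $v$. The relations of $G$ give
\begin{equation}\label{E:Inv}
\br{b_iv}_m=\br{v}_m\qquad\text{for } i<m .
\end{equation}
Let $F_n$ be the right $A$-submodule of $P$ generated by all the $\br{v}_m$ with $|v|\le n$. These graded submodules exhaust $P$, and $F_{-1}=0$.

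Fix $n$, and write $\equiv$ for congruence modulo $F_{n-1}$. On $\ZZ X^n$ define
\begin{equation}\label{E:L}
L_n=1,\qquad L_m=1-b_mL_{m+1}\quad\text{for } 1\le m<n .
\end{equation}
Thus $L_m=1-b_m+b_mb_{m+1}-\cdots$ is $U^{1,n-m}$ applied to the letters in positions $m,\ldots,n$. We claim that, for all $v\in X^n$,
\begin{align}
d\br{v}_m&\equiv\br{L_{m+1}v}_{m+1}&&\text{for } 0\le m<n,\label{E:dv}\\
h\br{v}_m&\equiv\br{\Delta_mv}_{m-1}&&\text{for } 0<m\le n.\label{E:hv}
\end{align}
In~\eqref{E:dv}, the right-hand side is the $\lambda$-part of~\eqref{E:d}. The $\rho$-part lies in $F_{n-1}$, since it moves one letter into the right coefficient. For~\eqref{E:hv}, write $v=uw$ with $|u|=m$. If $\Delta_mu$ avoids $e$, then it equals $\nu(\bar u)$, and the two sides coincide. Otherwise both sides lie in $F_{n-1}$. On the left, this is because $\nu(\bar u)$ is shorter than $u$. On the right, a letter $e$ either lies in the bracket and kills it, or lies in the coefficient and can be erased.

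Since also $d\br{v}_n=0$ and $h\br{v}_0=0$, the maps $d$ and $h$ preserve every $F_n$. So the congruences can be composed. For $0<m<n$ we obtain
\begin{align*}
dh\br{v}_m&\equiv\br{L_m\Delta_mv}_m=\br{v}_m-\br{b_mL_{m+1}\Delta_mv}_m
&&\text{by \eqref{E:L} and \eqref{E:Inv},}\\
hd\br{v}_m&\equiv\br{\Delta_{m+1}L_{m+1}v}_m=\br{b_m\Delta_mL_{m+1}v}_m
&&\text{by \eqref{E:Delta} and \eqref{E:Inv}.}
\end{align*}
The operators $\Delta_m$ and $L_{m+1}$ act on disjoint sets of positions, so they commute. Adding the two lines gives
\begin{equation}\label{E:Homotopy}
(dh+hd)\br{v}_m\equiv\br{v}_m .
\end{equation}
This also holds for $m=0<n$, where $h\br{v}_0=0$ and $hd\br{v}_0\equiv[L_1v]=[v]$ by~\eqref{E:Zero}.

Now let $z\in F_n$ be a cycle of positive degree. By~\eqref{E:Homotopy} and right $A$-linearity, the cycle $z-dhz$ lies in $F_{n-1}$. By induction on $n$ it is a boundary, and hence so is $z$. \qed

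\subsection*{Proof of Theorem~\ref{T:Main}}

By Proposition~\ref{PR:Embed} and Theorem~\ref{T:Res}, $\QS\colon P\to B$ is a chain map between free bimodule resolutions of $A$. It is the identity in degree $0$, so it lifts $\Id_A$. By the comparison theorem \cite[Theorem~2.2.6]{Weibel}, a chain map between projective resolutions that lifts the identity is a homotopy equivalence. The additive functors $M\otimes_E-$ and $\Hom_E(-,M)$ preserve this property.

For Hochschild cochains $f$ and $g$ of degrees $p$ and $q$, relation~\eqref{E:Q1} gives
\[
\QS^*(f\cup g)=\mu(f\otimes g)\,Q_{p+q}=\mu(fQ_p\otimes gQ_q)\,U^{p,q}=\QS^*f\smile\QS^*g .
\]
Since $\QS$ is split injective in each degree, every critical cochain has the form $\QS^*f$. So the same identity shows that $CrC^*(M)$ is closed under $\smile$. \qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{Anick} D.~J. Anick, On the homology of associative algebras, \emph{Trans. Amer. Math. Soc.} 296 (1986), 641--659.

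\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

\bibitem{CES} J.~S. Carter, M.~Elhamdadi and M.~Saito, Homology theory for the set-theoretic Yang--Baxter equation and knot invariants from generalizations of quandles, \emph{Fund. Math.} 184 (2004), 31--54.

\bibitem{CS} S.~Chouhy and A.~Solotar, Projective resolutions of associative algebras and ambiguities, \emph{J. Algebra} 432 (2015), 22--61; arXiv:1406.2300.

\bibitem{DG} P.~Dehornoy and Y.~Guiraud, Quadratic normalization in monoids, \emph{Internat. J. Algebra Comput.} 26 (2016), 935--972.

\bibitem{FG} M.~A. Farinati and J.~Garc\'{\i}a Galofre, A differential bialgebra associated to a set theoretical solution of the Yang--Baxter equation, \emph{J. Pure Appl. Algebra} 220 (2016), 3454--3475; arXiv:1508.07970.

\bibitem{Gur} D.~I. Gurevich, Algebraic aspects of the quantum Yang--Baxter equation, \emph{Leningrad Math. J.} 2 (1991), 801--828.

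\bibitem{HO} A.~He\ss{} and V.~Ozornova, Factorability, string rewriting and discrete Morse theory, arXiv:1412.3025.

\bibitem{Leb13} V.~Lebed, Homologies of algebraic structures via braidings and quantum shuffles, \emph{J. Algebra} 391 (2013), 152--192; arXiv:1204.3312.

\bibitem{Leb17} V.~Lebed, Cohomology of idempotent braidings, with applications to factorizable monoids, arXiv:1607.08081 (2016). Statement numbers refer to this version.

\bibitem{LebPl} V.~Lebed, Plactic monoids: a braided approach, arXiv:1612.05768.

\bibitem{Loday} J.-L. Loday, \emph{Cyclic Homology}, 2nd ed., Springer, 1998.

\bibitem{Skr} S.~Skryabin, On the graded algebras associated with Hecke symmetries, \emph{J. Noncommut. Geom.} 14 (2020); arXiv:1903.06363.

\bibitem{Wam} M.~Wambst, Complexes de Koszul quantiques, \emph{Ann. Inst. Fourier} 43 (1993), 1089--1156.

\bibitem{Weibel} C.~A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

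\end{thebibliography}
\end{document}
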